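\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cov}{\mathrm{cov}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\SM}{\Sigma M}

\title{Covering complete multigraphs with cycles of arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{cycle covering problem} asks for cycles of given lengths $m_1,\ldots,m_t$, where $3\le m_i\le n$, which together cover the edges of the complete multigraph $\lambda K_n$. The corresponding decomposition problem, posed by Alspach for $\lambda=1$, and the corresponding packing problem have both been solved. For coverings only partial results have been available, even when $\lambda=1$ and all the lengths are equal. We solve the covering problem for every $\lambda$, every $n$ and every such list of lengths. With $\sigma=m_1+\cdots+m_t-\lambda\binom n2$, a covering exists if and only if either $\lambda(n-1)$ is even, $\sigma\ge0$ and $\sigma\ne1$, or $\lambda(n-1)$ is odd and $\sigma\ge n/2$. This determines the minimum number of $m$-cycles needed to cover $\lambda K_n$ for all $3\le m\le n$. It also shows that the complete graph plus a 1-factor can be decomposed into cycles of any lengths that satisfy the obvious necessary conditions.
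\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and may have parallel edges. The \emph{complete multigraph} $\lambda K_n$ has a set $V$ of $n\ge3$ vertices, any two of which are joined by $\lambda$ edges. We regard a subgraph $G$ of $\lambda K_n$ as a set of edges $E(G)$, and write $V(G)$ for the set of vertices having positive degree in $G$. A cycle or path with $m$ edges is an \emph{$m$-cycle} or \emph{$m$-path}. A \emph{packing} of $\lambda K_n$ is a collection of edge-disjoint subgraphs, called its \emph{members}. The edges lying in no member form the \emph{leave}, and a packing with empty leave is a \emph{decomposition}.

By an \emph{$n$-list} we mean a list $M=(m_1,\ldots,m_t)$ of integers with $3\le m_i\le n$, and we denote the sum of its entries by $\SM$. An \emph{$M$-packing} or \emph{$M$-decomposition} is one whose members are $t$ cycles of lengths $m_1,\ldots,m_t$. An \emph{$M$-covering} of $\lambda K_n$ is a collection of $t$ cycles of these lengths, with vertices in $V$, such that any two vertices of $V$ are adjacent in at least $\lambda$ of the cycles. Its \emph{excess} is the graph in which two vertices that are adjacent in $\lambda+\mu$ of the cycles are joined by $\mu$ edges.

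In 1981, Alspach~\cite{Alspach} asked for which lists $M$ the complete graph, or the complete graph minus a 1-factor, has an $M$-decomposition. The case of equal lengths was settled by Alspach and Gavlas~\cite{AG} and \v{S}ajna~\cite{Sajna02}, and the general case by Bryant, Horsley and Pettersson~\cite{BHP}. Bryant, Horsley, Maenhaut and Smith~\cite{BHMS18} then extended the solution to all $\lambda$.

\begin{theorem}[\cite{BHMS18,BHP}]\label{decomposition}
Let $M$ be an $n$-list.
\begin{enumerate}
\item If $\lambda(n-1)$ is even, then $\lambda K_n$ has an $M$-decomposition if and only if $\SM=\lambda\binom n2$.
\item If $\lambda(n-1)$ is odd, then $\lambda K_n$ has an $M$-packing whose leave is a 1-factor if and only if $\SM=\lambda\binom n2-\frac n2$.
\end{enumerate}
\end{theorem}

The theorem of~\cite{BHMS18} also permits cycles of length 2, and has two further conditions for this reason. Both hold automatically for $n$-lists. One bounds the number of 2-cycles. The other requires $\SM\ge2(\max M+t-2)$ when $\lambda$ is even, and this follows from $\SM\ge\max M+3(t-1)$ because $t\ge\lambda(n-1)/2\ge\max M-1$.

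Packings are equally well understood. Horsley~\cite{Horsley} found the maximum number of edge-disjoint $m$-cycles in $K_n$, and Cameron~\cite{Cameron} characterized the lists for which $\lambda K_n$ has a packing. We will need the following part of her result.

\begin{theorem}[\cite{Cameron}]\label{packing}
If $\lambda(n-1)$ is odd and $M$ is an $n$-list with $\SM<\lambda\binom n2-\frac n2$, then $\lambda K_n$ has an $M$-packing.
\end{theorem}

Our subject is the third of these problems, the existence of $M$-coverings. The excess of an $M$-covering has
\[
\sigma(M)=\SM-\lambda\binom n2
\]
edges, and the degree of each vertex of $V$ in the excess has the parity of $\lambda(n-1)$. A graph with all degrees even cannot have exactly one edge, and a graph with $n$ vertices of odd degree has at least $n/2$ edges. This gives the obvious necessary conditions.

\begin{theorem}\label{necessary}
Suppose that $\lambda K_n$ has an $M$-covering. If $\lambda(n-1)$ is even, then $\sigma(M)=0$ or $\sigma(M)\ge2$. If $\lambda(n-1)$ is odd, then $\sigma(M)\ge n/2$.
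\end{theorem}

Earlier work on coverings has concentrated on cycles of a single length. Let $\cov_\lambda(n,m)$ be the least number of $m$-cycles in a covering of $\lambda K_n$. Theorem~\ref{necessary} implies that
\begin{equation}\label{bound}
\cov_\lambda(n,m)\ \ge\ \left\lceil\frac nm\left\lceil\frac{\lambda(n-1)}2\right\rceil\right\rceil+\epsilon,
\end{equation}
where $\epsilon=1$ if $\lambda(n-1)$ is even and $\lambda\binom n2\equiv-1\pmod m$, and $\epsilon=0$ otherwise. Fort and Hedlund~\cite{FH} determined $\cov_1(n,3)$ in 1958; for general $\lambda$, see~\cite{Hanani}. Minimum coverings of $K_n$ have since been found for several other small lengths, including $m=4$~\cite{SB}, $m=6$~\cite{Kennedy} and $m=8$~\cite{Eight}. Two results apply to every $m$. The first is a special case of a theorem of Caro and Yuster on coverings by a fixed graph.

\begin{theorem}[\cite{CY}]\label{asymptotic}
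For each $m\ge3$ there is an $n_0(m)$ such that equality holds in~\eqref{bound} whenever $\lambda=1$ and $n>n_0(m)$.
\end{theorem}

The second, due to \v{S}ajna, deals with the case in which the excess is a 1-factor. We write $\lambda K_n+I$ for the graph obtained by adding the edges of a 1-factor to $\lambda K_n$.

\begin{theorem}[\cite{Sajna03}]\label{plusI}
Let $n$ be even and $3\le m\le n$. Then $K_n+I$ can be decomposed into $m$-cycles if and only if $m$ divides $n^2/2$.
\end{theorem}

To our knowledge, $\cov_1(n,m)$ has not been determined in general, and neither of these theorems has been extended to lists of unequal lengths. (When $n$ is odd and $\sigma(M)$ is even, coverings of $K_n$ can be read off from~\cite{BHMS18} by discarding the 2-cycles from a suitable decomposition of $3K_n$. That argument does not apply for other parities.)

In this paper, we prove that the conditions of Theorem~\ref{necessary} are sufficient, with no exceptions. Most of the required cycles come from a packing. The work lies in dividing the leave of that packing among the remaining cycles. In Section~2, we adapt the edge switching technique of~\cite{BHM,BHMS11} to packings that contain forests, and show that it is enough to divide the leave into forests of suitable sizes. In Section~3, we construct packings whose leaves decompose into paths of prescribed lengths. These results are combined in Section~4 to give the characterization (Theorem~\ref{combined}). In particular, equality always holds in~\eqref{bound}, and Theorem~\ref{plusI} extends to arbitrary lists.

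\section{Repacking cycles and forests}

Two parallel edges count as a cycle when we ask whether a graph contains a cycle, so forests have no parallel edges. Cycles that are members of packings will always have length at least 3. A \emph{linear forest} is a forest whose components are paths. A vertex is \emph{odd} in $G$ if its degree in $G$ is odd, and $\omega(G)$ denotes the number of such vertices.

Let $\mathcal P=\{G_1,\ldots,G_t\}$ be a packing of $\lambda K_n$ whose members are cycles and forests. A \emph{repacking} of $\mathcal P$ is a packing $\{G_1',\ldots,G_t'\}$ such that, for each $i$,
\begin{itemize}
\item $G_i'$ has the same number of edges and the same odd vertices as $G_i$;
\item if $G_i$ is a cycle, a forest or a linear forest, then so is $G_i'$.
\end{itemize}
A repacking of a repacking of $\mathcal P$ is again a repacking of $\mathcal P$. Note also that if $G_i$ is a path, then $G_i'$ is a path with the same length and the same ends.

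For distinct $\alpha,\beta\in V$, let $E_{\alpha\beta}$ be the set of edges of $\lambda K_n$ with exactly one end in $\{\alpha,\beta\}$. Fix an involution $e\mapsto e^*$ of $E_{\alpha\beta}$ which, for each vertex $u$, interchanges the $\lambda$ edges $\alpha u$ with the $\lambda$ edges $\beta u$. To \emph{move} an edge $e\in E_{\alpha\beta}$ of a subgraph is to replace it by $e^*$.

When every member is a cycle, the next lemma is the switching lemma of Bryant, Horsley and Maenhaut~\cite{BHM}, in the multigraph form given in~\cite{BHMS11,Cameron}. Switching was applied to packings by paths in~\cite{Bryant}. The proof below follows the same alternating path argument, with a choice of pairs that keeps forests acyclic.

\begin{lemma}\label{switch}
Let $\mathcal P$ be a packing of $\lambda K_n$ by cycles and forests with leave $L$, and let $\alpha,\beta\in V$ be distinct. Let $p$ be the number of members in which exactly one of $\alpha$ and $\beta$ is odd. Then all but at most $p$ of the edges in $E(L)\cap E_{\alpha\beta}$ can be partitioned into pairs so that, for each pair, the graph obtained from $L$ by moving the two edges of that pair is the leave of a repacking of $\mathcal P$.
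\end{lemma}

\begin{proof}
For each member $G$, we group the edges of $E(G)\cap E_{\alpha\beta}$ into disjoint 2-sets, which we call \emph{links}. First, for every path in $G$ from $\alpha$ to $\beta$ of length at least 2, link its first and last edges. Next, among the remaining edges, link an edge at $\alpha$ with an edge at $\beta$ for as long as this is possible. The edges now left are all at the same vertex of $\{\alpha,\beta\}$, and we link them arbitrarily until at most one remains. An edge remains precisely when $\deg_G(\alpha)+\deg_G(\beta)$ is odd.

We claim that moving the edges of any set of links of $G$ gives a graph that may replace $G$ in a repacking. Moving a link changes the degrees of $\alpha$ and $\beta$ by $0$ or $\pm2$ and changes no other degree, so the number of edges and the odd vertices are preserved.

If $G$ is a cycle containing just one of $\alpha$ and $\beta$, then moving its link replaces that vertex by the other. If $G$ is a cycle containing both, then moving a link replaces a path from $\alpha$ to $\beta$ by another with the same interior. In either case we obtain a cycle.

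If $G$ is a forest, then each component of the graph obtained by deleting $\alpha$ and $\beta$ is joined to $\{\alpha,\beta\}$ by at most one edge, with at most one exception. An exceptional component has one edge to each of $\alpha$ and $\beta$, these two edges are linked, and $\alpha\beta$ is then not an edge of $G$. This description remains true after links are moved, so no cycle is created. Finally, if $G$ is a linear forest, then two edges at $\alpha$ are linked only when $\beta$ has degree 0, and vice versa. Hence the maximum degree remains at most 2, and the claim follows.

Now form an auxiliary graph with vertex set $E_{\alpha\beta}$, whose edges are the sets $\{e,e^*\}$ and the links of all the members. Each $e$ lies in one set of the first kind and in at most one link, so the components are paths and cycles. The ends of the paths are the elements of $E(L)\cap E_{\alpha\beta}$ together with $p$ other edges. Pair two edges of $L$ if they are the ends of the same path. At most $p$ edges of $E(L)\cap E_{\alpha\beta}$ are left unpaired.

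Let $S$ be the vertex set of a path whose ends form one of these pairs. Since $S$ is closed under $e\mapsto e^*$, moving every edge of $S$, in whichever member or leave contains it, gives another partition of $E(\lambda K_n)$. The set $S$ meets each member in a union of links and meets $L$ in the given pair, so this is the required repacking.
\end{proof}

We refer to an application of Lemma~\ref{switch} as a \emph{switch at $\alpha$ and $\beta$}. We have no control over the pairs it produces, but we may choose which pair to move.

We next explain how forests give rise to coverings. Suppose that $F$ is a linear forest with at most $m$ vertices, where $3\le m\le n$. Add $m-|V(F)|$ further vertices as paths of length 0, and join all the paths end to end in a cyclic order. The result is an $m$-cycle containing $F$; we call this \emph{closing} $F$. Starting from a decomposition of $\lambda K_n$ into cycles and linear forests, we obtain a covering by closing each forest.

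Define the \emph{weight} of an arbitrary forest $F$ to be
\[
\wt(F)=|E(F)|+\tfrac12\omega(F).
\]
A path has two odd vertices and every other tree has at least four. Hence $\wt(F)\ge|V(F)|$, with equality if and only if $F$ is linear.

\begin{theorem}\label{forests}
Let $M=(m_1,\ldots,m_t)$ be an $n$-list and let $M'=(m_{k+1},\ldots,m_t)$. Suppose that $\lambda K_n$ has an $M'$-packing whose leave decomposes into (possibly empty) forests $F_1,\ldots,F_k$ such that $\wt(F_i)\le m_i$ for each $i$, and no vertex is odd in more than one of the forests. Then $\lambda K_n$ has an $M$-covering.
\end{theorem}

\begin{proof}
Suppose that some $F_i$ has a vertex $\alpha$ of degree at least 3. Then $|V(F_i)|<\wt(F_i)\le n$, so there is a vertex $\beta\notin V(F_i)$. Regard $F_i$ as the leave of the packing formed by the cycles and the other forests, and switch at $\alpha$ and $\beta$. Here $p\le2$. Moreover, if $\alpha$ has degree 3 in $F_i$, then it is odd in no other forest, and so $p\le1$. In either case, at least one pair of edges at $\alpha$ is produced.

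Moving this pair to $\beta$ turns $F_i$ into a forest with one more vertex, the same number of edges and the same odd vertices. Thus the hypotheses still hold, and any other forest that was linear remains linear. By repeating this step we make $F_1$ linear, then $F_2$, and so on. At the end, each $F_i$ is a linear forest with $\wt(F_i)\le m_i$ vertices, and we close it to an $m_i$-cycle.
\end{proof}

\section{Decomposing leaves into paths}

As in the work of Horsley~\cite{Horsley} and Cameron~\cite{Cameron} on packings, our usual starting point is a leave obtained by deleting one or two cycles from a known decomposition. When $\lambda(n-1)$ is even, a single lemma is enough.

\begin{lemma}\label{two paths}
Let $\lambda(n-1)$ be even, let $3\le a,b\le n-2$, and let $M$ be an $n$-list with $\SM+a+b=\lambda\binom n2$. Then $\lambda K_n$ has an $M$-packing whose leave decomposes into an $a$-path and a $b$-path.
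\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{decomposition}, there is an $M$-packing whose leave decomposes into an $a$-cycle $A$ and a $b$-cycle $B$.

We first show that if $u\in V(A)$ and $v\notin V(A)$, and $u$ and $v$ are not both on $B$, then we may replace $u$ by $v$ in $A$ while keeping $B$ unchanged. Switch at $u$ and $v$, noting that $p=0$. If an edge of $A$ were paired with an edge of $B$, then each cycle would contain exactly one of $u$ and $v$, and moving this pair would turn both cycles into paths from $u$ to $v$. This is contrary to our assumption. Hence the two edges of $A$ at $u$ are paired, and moving them makes the replacement.

Choose a vertex $f\notin V(B)$ and an edge $xy$ of $B$. Replacing $f$ if necessary, we may assume that $f\notin V(A)$. Any vertex of $A$ can now be replaced by any vertex outside $V(A)\cup\{f\}$, by replacing it with $f$ first. Such a vertex exists because $a\le n-2$. We can therefore arrange that $y\notin V(A)$, and after that, that $x\in V(A)$. Finally, replace a neighbour of $x$ in $A$ by $f$.

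Now $xf\in E(A)$ and $xy\in E(B)$, while $y\notin V(A)$ and $f\notin V(B)$. Thus $A-xf+xy$ and $B-xy+xf$ are paths of lengths $a$ and $b$ which decompose the leave, a contradiction.
\end{proof}

For the rest of this section, $\lambda(n-1)$ is odd, so that $n\ge4$ is even. We let $M$ be an $n$-list and put
\[
c=\lambda\binom n2-\frac n2-\SM.
\]
The leave of any $M$-packing has $n/2+c$ edges, and all $n$ vertices are odd in it. We say that the packing has \emph{type} $[\ell_1,\ldots,\ell_j]$, where each $\ell_i\ge2$, if its leave decomposes into exactly $n/2$ paths, of which $j$ have lengths $\ell_1,\ldots,\ell_j$ and the others have length 1. We call these the \emph{long paths} and the \emph{single edges}, respectively, and use $2^r$ to denote $r$ entries equal to 2.

By parity, every vertex is an end of exactly one of the $n/2$ paths. In particular, the single edges are pairwise vertex-disjoint. A single edge with both ends on a long path $P$ is a \emph{chord} of $P$. Both ends of a chord are interior vertices of $P$, so
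\begin{equation}\label{chords}
\text{an $\ell$-path has at most $\lfloor(\ell-1)/2\rfloor$ chords.}
\end{equation}

\begin{lemma}\label{small}
If $0\le c\le2$, then there is an $M$-packing of type $[2^c]$. If $c=2$, then there is also one of type $[3]$.
\end{lemma}

\begin{proof}
An $M$-packing exists by Theorem~\ref{decomposition} or Theorem~\ref{packing}. Its leave $L$ has degree sum $n+2c$. If $c=0$, then $L$ is a 1-factor. If $c=1$, then $L$ is the vertex-disjoint union of $K_{1,3}$ and a matching, so the packing has type $[2]$.

Let $c=2$. If a vertex $\alpha$ has degree 5, then its component is $K_{1,5}$. Switching at $\alpha$ and one of its neighbours, and moving either pair, gives both vertices degree 3. We may therefore assume that two vertices $\alpha$ and $\gamma$ have degree 3 and all others have degree 1. Let $\mu$ be the number of edges of $L$ joining $\alpha$ and $\gamma$.

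If $\mu=0$, let $\beta$ be a neighbour of $\gamma$. If $\mu=3$, let $\beta$ be any vertex of degree 1. In both cases, switch at $\alpha$ and $\beta$ and move the pair containing the edge at $\beta$. This preserves all degrees, and changes $\mu$ to 1 or 2, respectively. Hence we may assume that $\mu\in\{1,2\}$, so that $\alpha$ and $\gamma$ have distinct neighbours $\alpha'$ and $\gamma'$ of degree 1.

Deleting the path $\alpha'\alpha\gamma\gamma'$ leaves a matching, which gives type $[3]$. For type $[2^2]$, take the 2-paths $\alpha'\alpha\gamma$ and $\gamma'\gamma\alpha$ if $\mu=2$, and the two 2-paths of $L-\alpha\gamma$ if $\mu=1$.
\end{proof}

If $3\le c\le n$, then we may apply Theorem~\ref{decomposition} to the list $(M,c)$ and delete a $c$-cycle. This gives an $M$-packing whose leave is the edge-disjoint union of a $c$-cycle $C$ and a 1-factor $I$.

\begin{lemma}\label{three}
If $3\le c\le n$, then there is an $M$-packing of type $[3,c-1]$ in which the first long path has no chords.
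\end{lemma}

\begin{proof}
Take the leave $C\cup I$. Since $I$ is a matching, $C$ has an edge $uv$ whose ends are not adjacent in $I$. Let $uu'$ and $vv'$ be edges of $I$. The required paths are $u'uvv'$, the path $C-uv$, and the other edges of $I$.
\end{proof}

To handle lists with many odd entries, we need leaves containing many 2-paths. These will come from the following result of Kotzig. We include the usual short proof, to make clear that parallel edges are allowed.

\begin{lemma}[\cite{Kotzig}]\label{kotzig}
If a connected graph has an even number of edges, then its edges can be partitioned into pairs, each consisting of two edges with a common end.
\end{lemma}

\begin{proof}
Orient the edges arbitrarily. The number of vertices of odd outdegree is even. Reversing every edge of a path between two such vertices changes the parity of the outdegree only at its ends. We can thus make all outdegrees even, and then pair the edges leaving each vertex.
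\end{proof}

\begin{theorem}\label{many}
If $3\le c\le n-1$ and $1\le r\le\min\{c-1,\ n/2-1\}$, then there is an $M$-packing of type $[c-r+1,2^r]$.
\end{theorem}

\begin{proof}
We first find an $M$-packing whose leave contains a path $w_0w_1\cdots w_c$, where $w_1,\ldots,w_c$ have degree 3 and all other vertices have degree 1.

Start with the leave $C\cup I$. If some edge of $I$ has exactly one end on $C$, then the required path follows that edge and continues around $C$. Otherwise, since $c<n$, some edge $\beta\beta'$ of $I$ has no end on $C$. Choose $\alpha\in V(C)$ and switch at $\alpha$ and $\beta$. The edge $\beta\beta'$ is paired with some edge $\alpha u$, and moving this pair replaces these edges by $\alpha\beta'$ and $\beta u$, leaving all degrees unchanged. If $\alpha u$ belongs to $I$, then $C$ is intact and we take the path that starts with $\beta'\alpha$ and continues around $C$. If $\alpha u$ belongs to $C$, we take the edge $\beta u$ followed by the path $C-\alpha u$.

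Put $g=w_{c-r+1}$, and add the path $P=w_0w_1\cdots w_{c-r+1}$ to the packing as a new member. Call the resulting packing $\mathcal P$. The leave $L$ of any repacking of $\mathcal P$ has $n/2-1+r$ edges, and its odd vertices are those in $V\setminus\{w_0,g\}$. We call $L$ \emph{good} if
\begin{itemize}
\item $w_0$ has degree 0 and every vertex has degree at most 3;
\item every component with more than one edge contains a cycle or contains $g$.
\end{itemize}
The leave of $\mathcal P$ itself is good, since all its vertices of degree greater than 1 lie on the path from $g$ to $w_c$. Among the repackings with good leaves, choose one whose leave $L$ has the fewest components isomorphic to $K_2$.

For a component $K$ of $L$, let $\delta(K)=|E(K)|-\omega(K)$. Then $\delta(K_2)=-1$. Every other component has $\delta(K)\ge0$: either it contains $g$, in which case $\omega(K)=|V(K)|-1$, or it contains a cycle. Also,
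\begin{equation}\label{deltasum}
\sum_K\delta(K)=\left(\frac n2-1+r\right)-(n-2)=r+1-\frac n2\le0.
\end{equation}

We claim that no component has $\delta(K)>0$. Suppose that $K$ does. By~\eqref{deltasum}, $L$ then has a component consisting of one edge $\beta\beta'$. Moreover $|E(K)|\ge|V(K)|$, and this inequality is strict if $g\notin V(K)$. Let $K^\circ$ be obtained from $K$ by repeatedly deleting vertices of degree 1 other than $g$. It is connected, and the difference between its numbers of edges and vertices is the same as for $K$. If $K^\circ$ has a vertex of degree 3, let $\alpha$ be such a vertex. If not, then $K^\circ$ is a cycle through $g$, and we let $\alpha=g$. In both cases, every edge of $K$ at $\alpha$ lies in $K^\circ$.

For each such edge $\alpha u$, every component of $K-\alpha u$ contains a cycle or contains $g$. Indeed, if $K-\alpha u$ is connected and avoids $g$, then it has at least as many edges as vertices. If $\alpha u$ is a bridge, then a component of $K^\circ-\alpha u$ that avoids $g$ has at least one edge and at most one vertex of degree 1, and so it contains a cycle.

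Now switch at $\alpha$ and $\beta$. The only member with odd vertices is a path from $w_0$ to $g$. Thus either $\alpha\ne g$, four edges are involved and $p=0$, or $\alpha=g$, three edges are involved and $p=1$. One of the following must therefore occur.
\begin{enumerate}
\item The edge $\beta\beta'$ is paired with an edge $\alpha u$. Moving this pair replaces $K$ and $\beta\beta'$ by the graph $K-\alpha u$ with two pendant edges $\alpha\beta'$ and $u\beta$ attached. All degrees are unchanged.
\item We have $\alpha=g$, and the two edges at $g$ are paired. Moving them replaces $g$ by $\beta$ in $K$. Then $K$ and $\beta\beta'$ become one component, which contains a cycle and in which $\beta$ has degree 3.
\end{enumerate}
In both cases, each new component contains a cycle or contains $g$, and so is not $K_2$, because $g$ has even degree. The new leave is therefore good and has fewer $K_2$ components than $L$. This contradiction proves the claim.

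It follows from~\eqref{deltasum} that $L$ has exactly $n/2-1-r$ components isomorphic to $K_2$. The other components have $2r$ edges in all, and each of them satisfies $|E(K)|=\omega(K)$, which is even. By Lemma~\ref{kotzig}, the edges of such a component split into $\omega(K)/2$ pairs of edges with a common end. Each odd vertex of $K$ is odd in some pair, and a pair has at most two odd vertices. Hence every pair has exactly two odd vertices, and is a 2-path. These $r$ paths, the $K_2$ components and the member corresponding to $P$ show that the cycles form an $M$-packing of the required type.
\end{proof}

\section{Main Results}

We treat the two parities of $\lambda(n-1)$ separately. In both proofs we use the fact that a covering remains a covering when further cycles are added to it.

\begin{theorem}\label{even}
Let $\lambda(n-1)$ be even, and let $M$ be an $n$-list with $\sigma(M)=0$ or $\sigma(M)\ge2$. Then $\lambda K_n$ has an $M$-covering.
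\end{theorem}

\begin{proof}
We use induction on the number of entries of $M$. Write $\sigma=\sigma(M)$. By Theorem~\ref{decomposition} we may assume that $\sigma\ge2$. Then $\SM>n$, so $M$ has at least two entries. Let $x\le y$ be its two smallest entries, and let $M'$ be the list of the others.

If $\sigma=x$ or $\sigma\ge x+2$, we delete $x$ and apply induction. Hence we may assume that $2\le\sigma\le x+1$ and $\sigma\ne x$, so that $\sigma\not\equiv x\pmod n$. Since $n$ divides $\lambda\binom n2$, the entries other than $x$ cannot all equal $n$. Thus $y\le n-1$, and in particular $n\ge4$.

Let $\ell=x+y-\sigma$. Then $\Sigma M'+\ell=\lambda\binom n2$ and $y-1\le\ell\le x+y-2$.

If $\ell=2$, then $x=y=3$ and $\sigma=4$. By induction there is an $(M',4)$-covering, and we replace a 4-cycle $(u_1,u_2,u_3,u_4)$ by the triangles $(u_1,u_2,u_3)$ and $(u_1,u_3,u_4)$.

If $3\le\ell\le n$, take an $(M',\ell)$-decomposition from Theorem~\ref{decomposition}, and split an $\ell$-cycle into two paths of positive lengths $a\le x-1$ and $b\le y-1$. If $\ell\ge n+1$, put $b=y-1$ and $a=\ell-b$. Then $3\le a\le x-1\le b\le n-2$, and Lemma~\ref{two paths} applies. In both cases we have an $M'$-packing whose leave decomposes into two paths with at most $x$ and $y$ vertices, respectively. Closing them to an $x$-cycle and a $y$-cycle completes the covering.
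\end{proof}

\begin{theorem}\label{odd}
Let $\lambda(n-1)$ be odd, and let $M$ be an $n$-list with $\sigma(M)\ge n/2$. Then $\lambda K_n$ has an $M$-covering.
\end{theorem}

\begin{proof}
Write $M=(m_1,\ldots,m_t)$ with $m_1\ge\cdots\ge m_t$, and let $s=\sigma(M)-n/2$. Deleting entries if necessary, we may assume that $0\le s<m_t$. Let $k$ be the least integer for which both
\begin{equation}\label{choice}
\sum_{i=1}^k\left\lfloor\frac{m_i}2\right\rfloor\ge\frac n2
\qquad\text{and}\qquad
\sum_{i=1}^k m_i\ge n+s.
\end{equation}
Both inequalities hold for $k=t$, since $\lfloor m_i/2\rfloor\ge m_i/3$ and $\SM\ge n^2/2+s$. Put
\[
c=\sum_{i=1}^k m_i-n-s\ge0,\qquad M'=(m_{k+1},\ldots,m_t).
\]
Then $\Sigma M'=\lambda\binom n2-n/2-c$, so the results of Section~3 apply to $M'$ with this value of $c$. Let $d$ be the number of odd integers among $m_1,\ldots,m_k$, and let $h=\lfloor m_k/2\rfloor$. We claim that
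\begin{equation}\label{estimates}
k\le n/2,\qquad c\le n-1,\qquad c\le\max\{m_k-1,\ d+2h-2\}.
\end{equation}

If $k=1$, then $m_1=n$ and $c=0$, and~\eqref{estimates} is clear. Otherwise, one of the inequalities in~\eqref{choice} fails for $k-1$. If the first fails, then $(k-1)h\le n/2-1$. Hence $k\le n/2$, and
\[
c\le2\left(\tfrac n2-1+h\right)+d-n=d+2h-2\le k+2h-2\le2(k-1)h\le n-2,
\]
where the second last inequality is equivalent to $(k-2)(2h-1)\ge0$. If the second fails, then $c\le m_k-1\le n-1$. In this case we also have $(k-1)m_k\le n+s-1\le n+m_k-2$, so $3(k-2)\le n-2$ and $k\le(n+4)/3<n/2+1$. This proves~\eqref{estimates}.

We will choose an $M'$-packing of a suitable type, and distribute the $n/2$ paths of its leave among $k$ boxes. Call box $i$ \emph{odd} or \emph{even} according to the parity of $m_i$. The long paths are placed first, in distinct boxes. Let $x_i+1$ be the length of the long path in box $i$, with $x_i=0$ if there is none; thus $\sum x_i=c$. We give box $i$ a total of
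\[
q_i=\lfloor(m_i-x_i)/2\rfloor
\]
\emph{places}. One of these is occupied by its long path, if it has one, and the others are \emph{free}. It is enough to arrange the following.
\begin{enumerate}
\item[(a)] $x_i+2\le m_i$ for each $i$, so that every box has a place.
\item[(b)] $q_1+\cdots+q_k\ge n/2$.
\item[(c)] At most one long path has chords, and the number of its chords is at most the number of free places in the other boxes.
\end{enumerate}

To see this, put the chords in free places of the other boxes, and then put the remaining single edges in any free places. Let $F_i$ be the union of the paths in box $i$. It consists of a matching and at most one long path, and no edge of the matching has both ends on that path. Hence $F_i$ is a forest. Every vertex is an end of exactly one of the $n/2$ paths, so it is odd in exactly one $F_i$, and $\wt(F_i)\le x_i+2q_i\le m_i$. Theorem~\ref{forests} then gives an $M$-covering.

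Since $\sum(m_i-x_i)=n+s$ and $n$ is even, condition (b) holds whenever at most one of the numbers $m_i-x_i$ is odd. We now distinguish three cases.

\medskip\noindent
\textbf{Case 1:} $c\le\max\{d,1\}$. Take a packing of type $[2^c]$. This exists by Lemma~\ref{small} if $c\le2$. If $c\ge3$, it exists by Theorem~\ref{many} with $r=c-1$, as $c\le d\le k\le n/2$. Conditions (a) and (c) hold for any placement, because a 2-path has no chords. If $c\le d$, put the 2-paths in odd boxes. Then $q_i=\lfloor m_i/2\rfloor$ for all $i$, and (b) follows from~\eqref{choice}. Otherwise $c=1$ and $d=0$. We put the 2-path in any box, and only one $m_i-x_i$ is odd.

\medskip\noindent
\textbf{Case 2:} $c>d\ge2$. Let $z=c-d+1$. By~\eqref{estimates},
\[
z\le\max\{m_k-2,\ 2h-1\}=2h-1.
\]
Theorem~\ref{many} with $r=d-1$ gives a packing of type $[z+1,2^{d-1}]$. Put its $d$ long paths in the $d$ odd boxes. Each odd box has $m_i\ge2h+1$, so (a) holds. Only the box containing the $(z+1)$-path can have $m_i-x_i$ odd, so (b) holds. By~\eqref{chords}, that path has at most $h-1$ chords, while a box containing one of the 2-paths has $(m_i-3)/2\ge h-1$ free places. Thus (c) holds.

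\medskip\noindent
\textbf{Case 3:} $d\le1$ and $c\ge2$. Here $k\ge2$, and~\eqref{estimates} gives $c\le m_k-1$. Choose distinct boxes $i$ and $j$ so that every box other than $j$ is even. In particular, $m_i\ge4$.

If $c=2$, take a packing of type $[3]$ from Lemma~\ref{small} and put the 3-path in box $i$. This path has at most one chord, and box $j$ has a free place, so (c) holds.

If $c\ge3$, take the packing of type $[3,c-1]$ from Lemma~\ref{three}. Put the 3-path without chords in box $i$, and the $(c-1)$-path in box $j$. The latter has at most $\lfloor(c-2)/2\rfloor$ chords. Box $i$ has $(m_i-4)/2$ free places. As $m_i\ge m_k\ge c+1$, this integer is at least $\lceil(c-3)/2\rceil=\lfloor(c-2)/2\rfloor$, so (c) holds.

In both situations (a) holds, since $m_i\ge4$ and $m_j\ge c$. Also, $m_j-x_j$ is the only difference that can be odd, so (b) holds. This completes the proof.
\end{proof}

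Theorems~\ref{necessary}, \ref{even} and~\ref{odd} together solve the cycle covering problem.

\begin{theorem}\label{combined}
Let $\lambda\ge1$ and $n\ge3$, let $m_1,\ldots,m_t$ be integers with $3\le m_i\le n$, and let $\sigma=m_1+\cdots+m_t-\lambda\binom n2$. Then $\lambda K_n$ can be covered by $t$ cycles of lengths $m_1,\ldots,m_t$ if and only if one of the following holds:
\begin{enumerate}
\item $\lambda(n-1)$ is even, and $\sigma=0$ or $\sigma\ge2$;
\item $\lambda(n-1)$ is odd, and $\sigma\ge n/2$.
\end{enumerate}
\end{theorem}

Taking all the lengths equal removes the restrictions on $n$ and $\lambda$ from Theorem~\ref{asymptotic}.

\begin{corollary}
For all $\lambda\ge1$ and $3\le m\le n$,
\[
\cov_\lambda(n,m)=\left\lceil\frac nm\left\lceil\frac{\lambda(n-1)}2\right\rceil\right\rceil+\epsilon,
\]
where $\epsilon=1$ if $\lambda(n-1)$ is even and $\lambda\binom n2\equiv-1\pmod m$, and $\epsilon=0$ otherwise.
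\end{corollary}

Finally, an excess with $n$ odd vertices and $n/2$ edges is a 1-factor. The case $\sigma=n/2$ of Theorem~\ref{combined} therefore extends Theorem~\ref{plusI} to arbitrary lengths and all odd multiplicities.

\begin{corollary}
Let $\lambda$ be odd, let $n\ge4$ be even, and let $m_1,\ldots,m_t$ be integers with $3\le m_i\le n$. Then $\lambda K_n+I$ can be decomposed into cycles of lengths $m_1,\ldots,m_t$ if and only if $m_1+\cdots+m_t=\lambda\binom n2+\frac n2$.
\end{corollary}

\end{document}
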